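# NONISOSPECTRAL SYMMETRIES OF SEMI-HAMILTONIAN HIERARCHIES AND OF THE WHITHAM EQUATIONS.

Claude

*Autonomous unpublished manuscript*

## 0. INTRODUCTION.

This paper determines all nonisospectral symmetries of hydrodynamic type for the Whitham equations and, more generally, for every semi-Hamiltonian system. Each Riemann invariant can be moved by its own arbitrary vector field, and the resulting Lie algebra does not depend on the system. For the averaged Korteweg–de Vries (KdV) equation we also find which of these motions need only finitely many nonlocal variables.

The $g$-phase averaged KdV hierarchy describes the slow motion of the branch points of the curve $y^2=(E-u_1)\cdots(E-u_n)$, $n=2g+1$. It has the diagonal form [2]
$$\frac{\partial u_i}{\partial T_k}=w_i^k(u)\,u_{i,x},\qquad k=1,3,5,\dots,\quad T_1=x. \tag{0.1}$$
Further commuting flows were found by Tsarev [3] and Dubrovin [4]. Grinevich ([1], Theorem 3.1) constructed symmetries of this hierarchy of the form
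$$\frac{\partial u_i}{\partial\tau}=\varphi_i(u)+\sum_\alpha Q_\alpha\,w_i^\alpha(u)\,u_{i,x}, \tag{0.2}$$
where the $Q_\alpha$ are times or potentials of conservation laws. In his flows $\varphi_i=2(-1)^\nu u_i^{\nu+1}$, so all the branch points follow one polynomial vector field.

Related symmetries are known in several settings. Krichever [5] studied Virasoro constraints for the universal Whitham hierarchy, and its additional symmetries in genus zero were constructed in [6]. Dubrovin and Zhang [7] obtained one algebra of polynomial vector fields for the principal hierarchy of any Frobenius manifold. Liu, Qu and Zhang [8] extended this to manifolds with non-flat unity. The last two constructions use a flat metric and an Euler field. For a general semi-Hamiltonian system, local recursion operators exist only under extra conditions on the coefficients (see [9]).

The closest results concern formal power series. Givental [10] connected the genus zero theory of a semisimple Frobenius manifold with $n$ copies of the trivial theory. Arsie, Buryak, Lorenzoni and Rossi [11] did the same for flat F-manifolds, whose rotation coefficients satisfy $\sum_k\partial_k\beta_{ij}=0$. The partition functions of topological recursion obey one set of Virasoro constraints for each branch point [12]–[14].

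We allow the sum in (0.2) to be infinite or continuous, in a sense fixed in paragraph 1.3, and prove the following.

1) For **every** semi-Hamiltonian hierarchy, smooth or holomorphic, the symmetries (0.2) are parametrized by $2n$ functions of one variable and $n$ functions of two variables, with explicit commutators. Every collection $\varphi_1(u_1),\dots,\varphi_n(u_n)$ occurs, and the algebra contains $n$ commuting copies of the algebra of all vector fields in one variable (Theorem 2.1). No flatness, homogeneity or translation invariance is assumed, and no formal series are used.

2) For the Whitham equations of any genus, attached to a covering with any number of sheets, such $n$ copies are given by one contour integral. For polynomial fields and the hierarchy (0.1) it gives the flows of [1] (Theorem 3.1).

3) For averaged KdV with $g\ge1$, the collection $\varphi_i$ occurs in a symmetry with finitely many nonlocal variables **if and only if** all $\varphi_i$ are restrictions of one rational function. The least number of these variables is found exactly if the function grows at most linearly, and to within one otherwise (Theorem 3.2).

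To our knowledge, 1) and 3) are new. Statement 2) is an analytic counterpart, for flows, of the local Virasoro constraints of [12]–[14].

Several ideas are borrowed. The splitting of functions into inner and outer parts in section 3 is that of [14], and similar contour integrals appear in the Hamiltonian operators of [15]. Changes of all the times by conservation laws were used for linearly degenerate systems (see [16]). Volterra operators are the basic tool of the dressing method [17]. The proof of 3) ends with Kronecker's argument for Hankel forms of finite rank.

Section 1 contains the definitions and the compatibility condition. In section 2 we transform an arbitrary hierarchy into $n$ independent Hopf hierarchies and classify the symmetries. Section 3 treats the Whitham equations.

## 1. SEMI-HAMILTONIAN HIERARCHIES. DEFINITIONS AND AUXILIARY RESULTS.

Let $U=I_1\times\dots\times I_n$. Either the $I_i$ are open intervals and "regular" means $C^\infty$, or they are open discs and "regular" means holomorphic. The Fréchet space of regular functions on $I$ is $\mathcal O(I)$. A family of linear maps $\Lambda(u)$ is regular if $\Lambda(u)H$ is regular in $u$ and, with all its $u$-derivatives, continuous in $(u,H)$.

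We write $\partial_i=\partial/\partial u_i$ and $\partial_\varphi=\sum\varphi_i\partial_i$. The point $u$ with its $i$-th coordinate replaced by $s$ is denoted $u^{i,s}$. Repeated indices are not summed.

### 1.1. Commuting Flows And The Goursat Problem.

A system $u_{i,t}=v_i(u)u_{i,x}$ with distinct velocities is semi-Hamiltonian if there are nowhere vanishing functions $h_i$ with $\partial_j\log h_i=\partial_jv_i/(v_j-v_i)$ for $j\neq i$. By [3], the rotation coefficients $\beta_{ij}=\partial_jh_i/h_j$ then satisfy
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\qquad(i,j,k\ \text{distinct}), \tag{1.1}$$
and the diagonal flows commuting with the system are
$$D_Hu_i=H_i(u)\,p_i,\qquad p_i=u_{i,x}/h_i,\qquad \partial_jH_i=\beta_{ij}H_j\quad(j\ne i). \tag{1.2}$$
These flows commute with each other, and $D_h=\partial_x$.

Let $\mathcal H$ be the space of regular solutions $H$ of the linear system in (1.2). By a *hierarchy* we mean the flows (1.2) for any regular solution of (1.1) on $U$ and any $h\in\mathcal H$ with nowhere vanishing components.

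The choice $\beta=0$, $h_i=1$ gives $n$ independent Hopf hierarchies $u_{i,t}=\psi_i(u_i)u_{i,x}$. Their space of flows is $\mathcal H^0=\bigoplus\mathcal O(I_i)$.

We also need the adjoint system
$$\partial_kX_j=X_k\beta_{kj}\qquad(k\neq j). \tag{1.3}$$
If $X$ solves (1.3) and $H\in\mathcal H$, then the form $\sum X_jH_j\,du_j$ is closed.

**Lemma 1.1** (Darboux [18]). For any $o\in U$, the map $H\mapsto\psi$, $\psi_i(s)=H_i(o^{i,s})$, is an isomorphism $\mathcal H\to\mathcal H^0$. The solution depends regularly on $o$ and on parameters in $\psi$. The same holds for (1.3).

We recall why this classical fact holds on all of $U$. One iterates the equations
$$H_i(u)=\psi_i(u_i)+\int_{o^{i,u_i}}^{u}\sum_{j\ne i}\beta_{ij}H_j\,du_j,$$
integrating along straight segments. On such a segment $\sum|du_j|=d\rho$, where $\rho=\sum|u_j-o_j|$. So on a compact sub-box the $m$-th term of the series is $O((c\rho)^m/m!)$, and derivatives are estimated in the same way. By (1.1), the differences $\partial_jH_i-\beta_{ij}H_j$ satisfy homogeneous equations of the same type, so they vanish. System (1.3) corresponds to the transposed matrix $\beta$, which also solves (1.1).

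### 1.2. Conservation Laws And Nonlocal Variables.

A *conservation law* with values in a Fréchet space $\mathcal V$ is a regular family of linear maps $\Lambda(u):\mathcal H\to\mathcal V$ such that
$$\partial_j\bigl(\Lambda(u)H\bigr)=X_j(u)\,H_j(u),\qquad X_j(u)\in\mathcal V. \tag{1.4}$$
This is equivalent to $D_H(\Lambda\tilde H)=D_{\tilde H}(\Lambda H)$ for all $H,\tilde H$: take $\tilde H=h$ and compare the coefficients of $p_j$. Thus $\Lambda h$ is a conserved density and $\Lambda H$ is its flux for the flow $D_H$.

To each $\Lambda$ we attach a *potential* $Q_\Lambda\in\mathcal V$ with $D_HQ_\Lambda=\Lambda H$. We take it to be linear in $\Lambda$ and compatible with constant linear maps of $\mathcal V$. On a given solution, $Q_\Lambda$ is found by integrating a closed 1-form in the times.

The potential of the identity map is the vector of times $T\in\mathcal H$. If the flows $H^\alpha$ have run for times $T_\alpha$, then $T=\sum T_\alpha H^\alpha$.

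### 1.3. Nonisospectral Flows. Compatibility Condition And Commutators.

Let $\varphi=(\varphi_i(u))$ be a regular vector field, and let $N$ be a conservation law with values in $\mathcal H$ itself:
$$\partial_j\bigl(N(u)H\bigr)=K_j(u)H_j(u),\qquad K_j(u)\in\mathcal H.$$
The pair $\sigma=(\varphi,N)$ defines the flow
$$\partial_\tau u_i=\varphi_i(u)+F_i(u)\,p_i,\qquad F=Q_N\in\mathcal H. \tag{1.5}$$
Here $F_i(u)$ is the $i$-th component of $F$ evaluated at the current point $u$. Every flow (0.2) has this form, with $F=\sum Q_\alpha H^\alpha$. Changing the integration constant in $F$ adds a flow of the hierarchy. We call $\sigma$ a *symmetry* if (1.5) commutes with all $D_H$.

The *rank* of $\sigma$ is the dimension of the span $\mathcal K$ of all $K_j(u)$, $1\le j\le n$, $u\in U$. It is at most $r$ exactly when
$$F=N(o)T+\sum_{\alpha=1}^rQ_\alpha H^\alpha$$
with scalar potentials $Q_\alpha$. So the rank is the number of nonlocal variables, other than times, that the flow requires.

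The next lemma is the general form of Lemma 3.5 of [1].

**Lemma 1.2.** The pair $(\varphi,N)$ is a symmetry if and only if each $\varphi_i$ depends only on $u_i$ and there are functions $a_i(u)$ such that
$$\bigl(N(u)H\bigr)_i(u)=\partial_\varphi H_i(u)+a_i(u)H_i(u)\qquad\text{for all }H\in\mathcal H. \tag{1.6}$$

Proof of the Lemma. Put $w_i=H_i/h_i$ and expand the condition $D_H\partial_\tau u_i=\partial_\tau(w_iu_{i,x})$. The terms in which $F$ is treated as a constant element of $\mathcal H$ cancel, because the flows (1.2) commute. What remains is
$$\sum_j\partial_j\varphi_i\,(H_j-w_ih_j)\,p_j+\bigl[(NH)_i-w_i(Nh)_i-h_i\partial_\varphi w_i\bigr]p_i=0.$$
By Lemma 1.1 the vector $H(u)$ is arbitrary. Hence the coefficient of $p_j$, $j\ne i$, gives $\partial_j\varphi_i=0$. The coefficient of $p_i$ gives (1.6) with $a_i=((Nh)_i-\partial_\varphi h_i)/h_i$. ∎

**Lemma 1.3.** If $\sigma$ is a symmetry and $\Lambda$ is a conservation law, then $\sigma\Lambda=\partial_\varphi\Lambda-\Lambda N$ is a conservation law. The rule
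$$\partial_\tau Q_\Lambda=Q_{\sigma\Lambda}+\Lambda F$$
extends (1.5) to all potentials and commutes with all $D_H$. The commutator of two extended flows is the extended flow of the pair
$$[\sigma,\tilde\sigma]=\bigl([\varphi,\tilde\varphi],\ \partial_\varphi\tilde N-\partial_{\tilde\varphi}N+[N,\tilde N]\bigr). \tag{1.7}$$
Thus symmetries have the same commutators as the operators $\partial_\varphi+N$ on $\mathcal H$-valued functions of $u$.

Proof of the Lemma. From (1.4) and (1.6),
$$\partial_j\bigl((\sigma\Lambda)H\bigr)=\bigl(\varphi_j'X_j+\partial_\varphi X_j-a_jX_j-\Lambda K_j\bigr)H_j,$$
which proves the first claim. The second follows from
$$D_H(Q_{\sigma\Lambda}+\Lambda F)=(\partial_\varphi\Lambda)H+\sum_jX_jH_jF_jp_j=\partial_\tau(\Lambda H).$$

Let $q$ be $u_i$ or $Q_\Lambda$, and let $\sigma$ act as the derivation $u_i\mapsto\varphi_i$, $Q_\Lambda\mapsto Q_{\sigma\Lambda}$. Then $\partial_\tau q=\sigma q+D_Fq$, and
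$$\partial_\tau\partial_{\tilde\tau}q=\sigma\tilde\sigma q+D_{\sigma\tilde F}q+\Bigl\{D_F\tilde\sigma q+D_{\tilde F}\sigma q+D_{\tilde NF+N\tilde F}\,q+D_HD_{\tilde H}q\big|_{H=F,\,\tilde H=\tilde F}\Bigr\}.$$
The expression in braces is symmetric in the two flows. The element $\sigma\tilde F-\tilde\sigma F$ is the potential of $\sigma\tilde N-\tilde\sigma N$, which is the second entry of (1.7). Finally, expanding the definition gives $\sigma\tilde\sigma\Lambda-\tilde\sigma\sigma\Lambda=[\sigma,\tilde\sigma]\Lambda$. ∎

## 2. DECOUPLING OF THE HIERARCHY. THE FULL ALGEBRA OF NONISOSPECTRAL SYMMETRIES.

### 2.1. A Change Of All The Times.

A *decoupling* is a conservation law $G(u):\mathcal H\to\mathcal H^0$ which has a regular inverse and satisfies
$$\bigl(G(u)H\bigr)_i(u_i)=H_i(u). \tag{2.1}$$
To see the meaning, write the hierarchy as $du_i=p_i\,(dT)_i(u)$. In the new times $T^0=Q_G$ it becomes $du_i=p_i\,(dT^0)_i(u_i)$, which is the system of $n$ Hopf hierarchies.

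**Lemma 2.1.** Every hierarchy has a decoupling on all of $U$.

Proof of the Lemma. Fix $o\in U$, an index $i$ and $s\in I_i$. By (1.1), the functions $X_j=\beta_{ij}$, $j\neq i$, solve on the hyperplane $u_i=s$ those equations (1.3) which do not involve the index $i$.

Let $X^{i,s}$ be the solution of the full system (1.3) with the following data on the coordinate lines through $o^{i,s}$: $X_j=\beta_{ij}$ on the $j$-th line for $j\ne i$, and $X_i=0$ on the $i$-th line. By Lemma 1.1 it exists on $U$ and is regular in $(s,u)$. By uniqueness for $n-1$ components, $X_j^{i,s}=\beta_{ij}$ on the whole hyperplane. Therefore
$$\sum_jX_j^{i,s}H_j\,du_j=dH_i\qquad\text{on the hyperplane }u_i=s. \tag{2.2}$$
Define
$$\bigl(G(u)H\bigr)_i(s)=H_i(o^{i,s})+\int_{o^{i,s}}^{u}\sum_jX_j^{i,s}H_j\,du_j. \tag{2.3}$$
The integrand is closed, so $G$ satisfies (1.4).

Now integrate first inside the hyperplane up to $u^{i,s}$, using (2.2), and then along the $i$-th coordinate line:
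$$\bigl(G(u)H\bigr)_i(s)=H_i(u^{i,s})-\int_{u_i}^{s}X_i^{i,s}(u^{i,t})\,H_i(u^{i,t})\,dt. \tag{2.4}$$
Setting $s=u_i$ gives (2.1). Formula (2.4) also shows that $G(u)$ is the isomorphism of Lemma 1.1 at the point $u$, followed by $n$ Volterra operators of the second kind with regular kernels. Their Neumann series converge, so $G(u)$ has a regular inverse. ∎

**Lemma 2.2.** Let $G$ be a decoupling. The map $(\varphi,N)\mapsto(\varphi,N^0)$, where
$$N^0=GNG^{-1}-(\partial_\varphi G)G^{-1}, \tag{2.5}$$
is an isomorphism from the Lie algebra of symmetries of the hierarchy onto that of the $n$ Hopf hierarchies.

Proof of the Lemma. Let $\Lambda$ be a conservation law and $\psi\in\mathcal H^0$. Then
$$\partial_j(\Lambda G^{-1})\psi=(\partial_j\Lambda-\Lambda G^{-1}\partial_jG)\,G^{-1}\psi$$
depends on $\psi$ only through $(G^{-1}\psi)_j(u)=\psi_j(u_j)$. So $\Lambda G^{-1}$ is a conservation law of the Hopf hierarchies. In particular this holds for $G^{-1}$ and, by Lemma 1.3, for $N^0=-(\sigma G)G^{-1}$.

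Put $e_i(u)H=H_i(u)$ and $e_i^0(u)\psi=\psi_i(u_i)$. Condition (1.6) reads $\partial_\varphi e_i-e_iN=-a_ie_i$. Since $e_i^0=e_iG^{-1}$, we get
$$\partial_\varphi e_i^0-e_i^0N^0=(\partial_\varphi e_i-e_iN)G^{-1}=-a_ie_i^0.$$
Hence $(\varphi,N^0)$ is a symmetry. The same argument for $G^{-1}$ gives the inverse map. Commutators are preserved because $\partial_\varphi+N^0=G(\partial_\varphi+N)G^{-1}$. ∎

### 2.2. The Classification.

**Lemma 2.3.** The symmetries of the $n$ Hopf hierarchies are exactly the pairs $(\varphi,N^0)$ with
$$\bigl(N^0(u)\psi\bigr)_i(s)=\varphi_i(s)\psi_i'(s)+a_i(s)\psi_i(s)+\int_{u_i}^sk_i(s,t)\psi_i(t)\,dt, \tag{2.6}$$
where $\varphi_i,a_i\in\mathcal O(I_i)$ and $k_i\in\mathcal O(I_i\times I_i)$ are arbitrary.

Proof of the Lemma. Condition (1.4) says that $\partial_j(N^0\psi)_i(s)=-k_{ij}(s,u)\psi_j(u_j)$ for some regular $k_{ij}$. Equality of the mixed derivatives, for arbitrary $\psi$, shows that $k_{ij}$ depends only on $s$ and $u_j$. Condition (1.6) says that
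$$(N^0\psi)_i(u_i)=\varphi_i(u_i)\psi_i'(u_i)+a_i(u)\psi_i(u_i).$$
Applying $\partial_j$ with $j\ne i$ gives $-k_{ij}(u_i,u_j)\psi_j(u_j)=(\partial_ja_i)\psi_i(u_i)$. So $k_{ij}=0$ and $\partial_ja_i=0$. Integration in $u_i$ from the value $u_i=s$ now gives (2.6) with $k_i=k_{ii}$. Conversely, (2.6) satisfies both conditions. ∎

Let $\mathfrak v(I)$ be the space of triples $(\varphi,a,k)\in\mathcal O(I)\times\mathcal O(I)\times\mathcal O(I\times I)$. For a triple $\xi=(\varphi,a,k)$ and a kernel $l$ put
$$(\xi\cdot l)(s,t)=\varphi(s)\partial_sl+\partial_t\bigl(\varphi(t)l\bigr)+\bigl(a(s)-a(t)\bigr)l+\int_t^sk(s,r)\,l(r,t)\,dr,$$
and define
$$[\xi,\tilde\xi]=\bigl(\varphi\tilde\varphi'-\tilde\varphi\varphi',\ \ \varphi\tilde a'-\tilde\varphi a',\ \ \xi\cdot\tilde k-\tilde\xi\cdot k\bigr). \tag{2.7}$$

**Theorem 2.1.** For every semi-Hamiltonian hierarchy on $U$, the symmetries (1.5) form a Lie algebra isomorphic to $\mathfrak v(I_1)\oplus\dots\oplus\mathfrak v(I_n)$. They are exactly the pairs
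$$\varphi=\bigl(\varphi_1(u_1),\dots,\varphi_n(u_n)\bigr),\qquad N=G^{-1}\bigl(N^0G+\partial_\varphi G\bigr),$$
with $G$ given by (2.3) and $N^0$ by (2.6). In particular, the functions $\varphi_i$ are arbitrary. The symmetries with $a_i=k_i=0$ form a subalgebra isomorphic to the direct sum of the algebras of regular vector fields on $I_1,\dots,I_n$.

Proof of the Theorem. By Lemmas 2.1–2.3 it remains to compute (1.7) for the operators (2.6). Blocks with different $i$ commute, so we drop the index. Let $V_l\psi=\int_u^sl(s,t)\psi(t)\,dt$. Integration by parts gives
$$[\varphi\partial_s,V_l]\psi=\int_u^s\Bigl(\varphi(s)\partial_sl+\partial_t\bigl(\varphi(t)l\bigr)\Bigr)\psi(t)\,dt+l(s,u)\varphi(u)\psi(u).$$
The last term cancels against $\varphi(u)\partial_uV_l\psi$. The operators $[a,V_l]$ and $V_kV_l$ give the other two terms of $\xi\cdot l$. The commutator of the differential parts gives the first two entries of (2.7). ∎

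## 3. WHITHAM EQUATIONS. EXPLICIT FLOWS AND THE NUMBER OF NONLOCAL VARIABLES.

### 3.1. Coverings And Differentials.

From now on the $I_i$ are discs. Let $E$ be a meromorphic function on a compact Riemann surface. Let $\Delta_1,\dots,\Delta_n$ be domains on it with disjoint closures, such that $E:\Delta_i\to I_i$ is two-sheeted with one ramification point $P_i$. Moving the branch points to the positions $u_i\in I_i$ gives surfaces $\Gamma_u$, $u\in U$.

The complement of $\Delta=\bigcup\Delta_i$ does not depend on $u$, and we choose the canonical cycles there. On $\Delta_i$ we use the coordinate $\zeta_i=\sqrt{2(E-u_i)}$. The words "odd" and "even" refer to the involution $P\mapsto P^*$, $\zeta_i\mapsto-\zeta_i$. For a differential $\eta$ we put $\eta(P_i)=(\eta/d\zeta_i)|_{P_i}$. Derivatives in $u$ are taken at fixed $E$.

Let $B_j=B_j^u$ be the differential with zero $a$-periods whose only pole is $(\zeta_j^{-2}+O(1))\,d\zeta_j$ at $P_j$. Suppose that $\eta$ is holomorphic at $P_j$, and that its principal parts, jumps and $a$-periods do not depend on $u_j$. Then Rauch's formula [19] holds:
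$$\partial_j\eta=\eta(P_j)\,B_j. \tag{3.1}$$
Indeed, $\partial_j\zeta_j=-1/\zeta_j$, so both sides have the same pole and zero $a$-periods.

Put $\beta_{ij}=B_i(P_j)$, which is symmetric by the bilinear relations. Formula (3.1) gives $\partial_jB_i=\beta_{ij}B_j$ for $j\neq i$, and hence (1.1). If $\eta$ satisfies the above conditions for all $j$, then $(\eta(P_i))_i\in\mathcal H$. The *Whitham hierarchy* is (1.2) with $h_i=\eta_0(P_i)$ for one such differential $\eta_0$. We assume $h_i\neq0$ on $U$.

In the *KdV case*, $\Gamma_u$ is the curve $y^2=\prod_{i=1}^{2g+1}(E-u_i)$ and $\lambda=\sqrt{-E}$. For odd $k$, let
$$\Omega_k=d(\lambda^k)+\sum_{l\ \mathrm{odd}}Q_{kl}\lambda^{-l-1}d\lambda$$
be the differential with zero $a$-periods and a pole only at infinity. Then $\eta_0=\Omega_1$, and the velocities in (0.1) are $w_i^k=\Omega_k(P_i)/\Omega_1(P_i)$.

A *function on the collars* is a function holomorphic in $\Delta$ outside a compact subset. This notion does not depend on $u$. Let $C=\bigcup C_i$, where $C_i\subset\Delta_i$ is the preimage of a circle sufficiently close to $\partial I_i$. For a function $f$ on the collars put
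$$(\Pi f)_i(v)=\frac1{2\pi\mathrm i}\oint_Cf\,B_i^v,\qquad v\in U. \tag{3.2}$$
Since $\partial_jB_i=\beta_{ij}B_j$, we have $\Pi f\in\mathcal H$. The map $\Pi$ has two properties.

(a) If $f$ extends holomorphically to $\Delta\subset\Gamma_v$, then $(\Pi f)_i(v)=df(P_i)$. This is the residue theorem.

(b) If $df$ extends holomorphically to the exterior of $C$ with zero $a$-periods, then $\Pi f=0$. This is the bilinear relation for $df$ and $B_i^v$ in the exterior.

Let $b_j$ be the odd part of a primitive of $B_j$, taken in each $\Delta_i$. The even part is a holomorphic function of $E\in I_i$, so $\Pi$ kills it by (a). Hence $\Pi b_j=0$ by (b).

Let $L_u$ be the space of odd holomorphic functions on $\Delta\subset\Gamma_u$. Define $J=J_u:\mathcal H^0\to L_u$ by
$$J\psi=\int_{u_i}^E\frac{\psi_i(s)\,ds}{\sqrt{2(E-s)}}=\psi_i(u_i)\,\zeta_i+O(\zeta_i^3)\qquad\text{on }\Delta_i.$$
By Abel's inversion formula $J$ is an isomorphism. Its inverse is $f\mapsto\frac2\pi J\,\partial_Ef$, with the same integral applied to $\partial_Ef$.

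**Lemma 3.1.** The map $\Pi:L_u\to\mathcal H$ is an isomorphism, and $(\Pi J)^{-1}$ is a decoupling. The preimage $f_H\in L_u$ of $H$ satisfies
$$f_H=H_i(u)\,\zeta_i+O(\zeta_i^3),\qquad\partial_jf_H=H_j(u)\,b_j. \tag{3.3}$$

Proof of the Lemma. Let $\varepsilon_j(t)$ equal $(2(E-t))^{-1/2}$ on the $j$-th collar and $0$ on the others. Then $\partial_jJ\psi=-\psi_j(u_j)\varepsilon_j(u_j)$. So $\Pi J$ is a conservation law of the Hopf hierarchies, and $(\Pi J_u\psi)_i(u)=\psi_i(u_i)$ by (a). Integrating from $u$ to $u^{i,s}$ we obtain
$$(\Pi J_u\psi)_i(u^{i,s})=\psi_i(s)+\int_{u_i}^s\bigl(\Pi\varepsilon_i(t)\bigr)_i(u^{i,s})\,\psi_i(t)\,dt.$$
The right-hand side is a Volterra operator with holomorphic kernel. By Lemma 1.1, $\Pi J$ has a regular inverse. This inverse is a conservation law by the first computation in the proof of Lemma 2.2.

The first formula in (3.3) is (a). It shows that the poles of $\partial_jf_H$ and $H_jb_j$ cancel. Their difference therefore lies in $L_u$ and is killed by $\Pi$, so it vanishes. ∎

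### 3.2. The Explicit Flows.

By (3.3), the map $H\mapsto f_H$ is a conservation law. Let $S$ be its potential, so that $D_HS=f_H$. It is a function on fixed collars as long as $u$ stays in a compact set. We write $\varphi(E)$ for the function equal to $\varphi_i(E)$ on $\Delta_i$.

**Theorem 3.1.** For arbitrary holomorphic functions $\varphi_i$ on $I_i$, the flow
$$\frac{\partial u_i}{\partial\tau_\varphi}=\varphi_i(u_i)+\frac{u_{i,x}}{h_i}\cdot\frac1{2\pi\mathrm i}\oint_C\varphi(E)\,(\partial_ES)\,B_i \tag{3.4}$$
commutes with the whole Whitham hierarchy, and $[\partial_{\tau_\varphi},\partial_{\tau_{\tilde\varphi}}]=\partial_{\tau_{[\varphi,\tilde\varphi]}}$.

Proof of the Theorem. This is (1.5) with $NH=\Pi(\varphi\,\partial_Ef_H)$, which is a conservation law by (3.3). Following Lemma 1.2 of [1], consider $\mathcal D_\varphi=\partial_\varphi+\varphi(E)\partial_E$. The function
$$\mathcal D_\varphi\zeta_i=\frac{\varphi_i(E)-\varphi_i(u_i)}{\zeta_i}=\tfrac12\varphi_i'(u_i)\,\zeta_i+O(\zeta_i^3)$$
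is odd and holomorphic. Hence $\mathcal D_\varphi$ acts on families $f(u)\in L_u$, and
$$\Pi\,\mathcal D_\varphi f=(\partial_\varphi+N)\,\Pi f. \tag{3.5}$$
For $f=f_H$ the element $\Pi f=H$ does not depend on $u$, so $\mathcal D_\varphi f_H=f_{NH}$. The coefficient of $\zeta_i$ in this equality is (1.6) with $a_i=\varphi_i'/2$. Finally, $[\mathcal D_\varphi,\mathcal D_{\tilde\varphi}]=\mathcal D_{[\varphi,\tilde\varphi]}$, so (3.5) and Lemma 1.3 give the commutators. ∎

**Example.** In the KdV case take $\varphi\,\partial_E=\lambda^{2\nu+1}\partial_\lambda=2(-1)^\nu E^{\nu+1}\partial_E$ with $\nu\ge0$, and let finitely many times $T_k$ run. The odd primitive $f$ of $\Omega_k$ satisfies $\partial_jf=\Omega_k(P_j)b_j$. So $\Pi f$ does not depend on $u$, and by (a) it equals $(\Omega_k(P_i))_i$. We may therefore take $dS=\int\sum\Omega_k\,dT_k$.

Then $\varphi\,\partial_ES$ is meromorphic in the exterior of $C$. Its only pole is at infinity, with principal part $\sum kT_k\lambda^{k+2\nu}+\sum_{l<2\nu}Q_l\lambda^{2\nu-l}$, where $dQ_l=\sum Q_{kl}\,dT_k$. By (b), formula (3.4) becomes
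$$\frac{\partial u_i}{\partial\tau}=2(-1)^\nu u_i^{\nu+1}+\Bigl(\sum_kkT_k\,w_i^{k+2\nu}+\sum_{l<2\nu}Q_l\,w_i^{2\nu-l}\Bigr)u_{i,x}\qquad(k,l\text{ odd}).$$
This is formula (3.17) of [1] with the additional times set to zero.

### 3.3. Symmetries Of Finite Rank.

By Theorem 2.1, each $\varphi$ occurs in many symmetries besides (3.4). To bound the rank from below we need a description of all of them on the Riemann surface.

**Lemma 3.2.** For every symmetry $(\varphi,N)$ there are $\hat a_i\in\mathcal O(I_i)$ and $\hat k_i\in\mathcal O(I_i\times I_i)$ such that $K_j(u)=\Pi Ab_j$. Here $A$ acts on odd functions on the $i$-th collar by
$$(Af)(P)=\varphi_i(E)\,\partial_Ef+\hat a_i(E)f+\frac12\int_{P^*}^P\hat k_i\bigl(E(P),E(P')\bigr)f(P')\,dE(P'). \tag{3.6}$$

The integrand is an odd differential, so it has no period around the collar. Thus $A$ is well defined and does not depend on $u$. If $f$ is meromorphic in $\Delta_i$ with a pole at most at $P_i$, then so is $Af$, and the order at $P_i$ drops by at most 2.

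Proof of the Lemma. Apply Lemmas 2.2 and 2.3 to the decoupling $G=(\Pi J)^{-1}$. Put $\psi=GH$ and $f=J\psi=f_H$. Then
$$NH=\Pi\bigl(JN^0\psi-(\partial_\varphi J)\psi\bigr).$$
We work on one $\Delta_i$ and drop the index. For any $\chi$ we have $\partial_EJ\chi=J\chi'+\chi(u)/\zeta$. Therefore
$$JN^0\psi-(\partial_\varphi J)\psi=\partial_EJ(\varphi\psi)+J\bigl((a-\varphi')\psi\bigr)+JV_k\psi. \tag{3.7}$$
Substitute $\psi=\frac2\pi Jf'$ and change the order of integration. For any $c\in\mathcal O(I)$ we get
$$J(c\psi)=\int_u^E\bar c(E,t)f'(t)\,dt,\qquad JV_k\psi=\int_u^E\bar k(E,t)f'(t)\,dt,$$
where, with $t_\theta=t+\theta(E-t)$,
$$\bar c=\frac1\pi\int_0^1\frac{c(t_\theta)\,d\theta}{\sqrt{\theta(1-\theta)}},\qquad\bar k=\frac{E-t}\pi\iint_{0<\theta'<\theta<1}\frac{k(t_\theta,t_{\theta'})\,d\theta'd\theta}{\sqrt{\theta'(1-\theta)}}.$$
These kernels are holomorphic on $I\times I$ and independent of $u$, and $\bar c(E,E)=c(E)$.

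Now integrate by parts, using $f(P_i)=0$. For an odd holomorphic differential, the integral from $P_i$ to $P$ is half the integral from $P^*$ to $P$. Hence (3.7) equals $Af$ with $A$ of the form (3.6). So $NH=\Pi Af_H$, and (3.3) gives $K_j=\Pi Ab_j$. ∎

**Theorem 3.2.** Consider the KdV case with $g\ge1$. A collection $\varphi_1,\dots,\varphi_{2g+1}$ occurs in a symmetry of finite rank if and only if all $\varphi_i$ are restrictions of one rational function $R(E)$.

Suppose $R\ne0$ has $d$ finite poles, counted with multiplicity, and $R\sim cE^{\nu+1}$ at infinity. Then the least rank of a symmetry with $\varphi=R$ satisfies
$$d+\max(\nu-1,0)\ \le\ r_{\min}\ \le\ d+\max(\nu,0). \tag{3.8}$$

Proof of the Theorem.

*Step 1. The upper bound.* Take the flow (3.4) with $\varphi=R$. On a hyperelliptic curve $B_j$ is odd, so $K_j(u)=\Pi(RB_j/dE)$. The functions $RB_j/dE$ are odd and meromorphic in the exterior of $C$. By (b), $\Pi$ kills every linear combination of them that has no poles there.

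Odd principal parts over the finite poles of $R$ form a space of dimension $d$. At infinity $RB_j/dE=O(\lambda^{2\nu-1})$, which gives $\max(\nu,0)$ more parameters. So the rank is at most $d+\max(\nu,0)$.

*Step 2. Two bilinear forms of finite rank.* Now let $(\varphi,N)$ be any symmetry of finite rank $r$, and let $A$ be as in Lemma 3.2. Fix $u$. Let $W$ be the span of the functions $\partial_j^lb_j$, $l\ge0$, $1\le j\le n$. The only pole of $\partial_j^lb_j$ is at $P_j$ and has order $2l+1$.

Every odd meromorphic function on $\Delta$ with poles only at the $P_j$ therefore lies in $W+L_u$. Since $\Pi W=0$, Lemma 3.1 shows that such a function lies in $W$ exactly when $\Pi$ kills it. In particular, by (b), $W$ contains all odd meromorphic functions on $\Gamma_u$ with poles only at the $P_j$.

We have $\Pi A\,\partial_j^lb_j=\partial_j^lK_j\in\mathcal K$, so $\Pi A$ has rank at most $r$ on $W$. On its kernel $Af\in W$, so $\Pi A^2$ has rank at most $2r$ on $W$. Consider the forms
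$$\langle f,\tilde f\rangle_\kappa=\oint_C(A^\kappa f)\,d\tilde f,\qquad f,\tilde f\in W,\quad\kappa=1,2.$$
The differential $d\tilde f$ is a combination of the $\partial_j^lB_j$. By (3.2), the form depends on $f$ only through $\Pi A^\kappa f$. Its rank is thus at most $\kappa r$.

*Step 3. A limit which removes $\hat a$ and $\hat k$.* Put $z=(E-u_1)/(E-u_2)$. For Laurent polynomials $\alpha,\tilde\alpha$ and an integer $m>0$, the functions
$$f=\frac{z^m\alpha(z)\,y}{(E-u_2)^{g+1}},\qquad\tilde f=\frac{z^{-m}\tilde\alpha(z)\,y}{(E-u_2)^{g+1}}$$
belong to $W$. We let $m\to\infty$ in $\langle f,\tilde f\rangle_\kappa$, which is a sum of contributions from the points $P_l$.

For $l\ge3$ both functions are holomorphic at $P_l$. The residue involves only their coefficients at $\zeta_l$ if $\kappa=1$, and at $\zeta_l,\zeta_l^3$ if $\kappa=2$. These coefficients equal $z(u_l)^{\pm m}$ times polynomials in $m$ of degree at most $\kappa-1$. So the contribution is $O(m^{2\kappa-2})=o(m^{\kappa+1})$.

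For $l=1,2$ shrink $C_l$ to a small curve $|z|=\mathrm{const}$ around $P_l$, and take the integrals in (3.6) along this curve. Since $|z^m|$ is constant on it, we have uniformly
$$A^\kappa f=\Bigl(m\varphi_l\frac{z'}z\Bigr)^\kappa f+O(m^{\kappa-1}|z|^m),\qquad\partial_E\tilde f=-m\frac{z'}z\tilde f+O(|z|^{-m}).$$
It follows that $-(4\pi\mathrm i)^{-1}m^{-\kappa-1}\langle f,\tilde f\rangle_\kappa$ tends to
$$\sum_{l=1,2}\operatorname*{res}_{E=u_l}\alpha\tilde\alpha\,\varphi_l^\kappa\,\omega_\kappa,\qquad\omega_\kappa=\Bigl(\frac{z'}z\Bigr)^{\kappa+1}\frac{y^2\,dE}{(E-u_2)^{2g+2}}. \tag{3.9}$$
Vanishing of minors passes to the limit. So (3.9), as a bilinear form in $\alpha,\tilde\alpha$, has rank at most $\kappa r$.

*Step 4. Rationality and the lower bound.* Let $\alpha$ be in the null space of (3.9), which has codimension at most $\kappa r$. Take $\tilde\alpha=z^j$ for all $j\in\mathbb Z$. We find that the Laurent series of $\alpha\varphi_1^\kappa\omega_\kappa/dz$ at $z=0$ and of $\alpha\varphi_2^\kappa\omega_\kappa/dz$ at $z=\infty$ have the same coefficients. The first has finitely many negative powers and the second has finitely many positive powers. Hence both equal one Laurent polynomial.

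Taking $\kappa=1$ and $\alpha\ne0$, we see that $\varphi_1$ and $\varphi_2$ are restrictions of one rational function $R$. The same argument applies to any pair of indices, so $\varphi_i=R$ for all $i$.

Now take $\kappa=2$. Every $\alpha$ in the null space must cancel all poles of $R^2\omega_2$ in the domain $0<|z|<\infty$. This domain contains the point $E=\infty$. The differential $\omega_2$ has a zero of order 5 there, and its other zeros and poles lie at the $u_l$, where $R$ is holomorphic. The total order of the poles to be cancelled is thus $2d+\max(2\nu-3,0)$. Therefore
$$2r\ge2d+\max(2\nu-3,0).$$
Since $r$ is an integer, this is the lower bound in (3.8). ∎

**Remark.** For $\nu\le0$ the theorem gives $r_{\min}=d$. For $\nu\ge1$ the two bounds differ by one, and we have not decided which is attained. In particular, the flow of [1] with index $\nu\ge1$ uses $\nu$ nonlocal variables, and no symmetry with the same $\varphi$ can use fewer than $\nu-1$.
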